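\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\title[Initial-to-final for the heat operator without decay]{The initial-to-final inverse problem\\ for the heat operator without decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs of time-dependent coefficients $V$ for which the equation $\partial_t u-\Delta u=Vu$ in $(0,T)\times\R^n$ has the same initial-to-final map: their difference is a function of time alone, with integral in $2\pi i\Z$. This holds in every dimension $n\geq1$, for all coefficients in $L^1((0,T);L^\infty(\R^n))$, and for singular coefficients in scale-invariant mixed-norm Lebesgue spaces. No decay at infinity is assumed. Alberola, Aroua and Caro had proved uniqueness for $n\geq2$ and bounded coefficients with super-exponential decay. The main step is to show that the $L^2$-norm of a solution at almost any intermediate time is equivalent to a real interpolation norm built from the initial-to-final map. The constants are invariant under Galilean transformations, and this forces the operator that intertwines the two evolutions to be a scalar.
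\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $n\geq1$ and $T>0$, and write $\Sigma=(0,T)\times\R^n$. When a medium filling $\R^n$ produces or absorbs heat in proportion to its heat density $u$, this density evolves according to
\begin{equation}\label{pb:IVP}
\left\{
\begin{aligned}
&\partial_t u-\Delta u=Vu & &\text{in }\Sigma,\\
&u(0,\cdot)=f & &\text{in }\R^n.
\end{aligned}
\right.
\end{equation}
We allow the heat-generation coefficient $V$ to be any complex-valued function in $L^a((0,T);L^b(\R^n)+L^\infty(\R^n))$, where
\begin{equation}\label{cond:ab}
\frac2a+\frac nb=2,\qquad \max\Big(1,\frac n2\Big)<b\leq\infty.
\end{equation}
This means that $V$ is measurable and that $t\mapsto\|V(t,\cdot)\|_{L^b+L^\infty}$ is in $L^a(0,T)$. The choice $b=\infty$ gives the class $L^1((0,T);L^\infty(\R^n))$. Problem \eqref{pb:IVP} is well posed for $f\in L^2(\R^n)$, see Appendix~\ref{app:direct}, and the maps
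\[
\cU_t:f\in L^2(\R^n)\longmapsto u(t,\cdot)\in L^2(\R^n),\qquad t\in[0,T],
\]
are bounded. The last of them, $\cU_T$, is the initial-to-final map, and the inverse problem asks how much of $V$ it determines.

Caro and Ruiz \cite{CR1} introduced this question for the Schr\"odinger equation. They obtained uniqueness for $n\geq2$ and potentials with super-exponential decay, meaning that $e^{\rho|x|}V\in L^\infty(\Sigma)$ for every $\rho>0$. In \cite{CR2} they admitted singular potentials in scale-invariant mixed-norm spaces, again with super-exponential decay. For time-independent potentials, Ca\~nizares, Caro, Parissis and Zacharopoulos \cite{CCPZ1,CCPZ2} needed much less decay, and stability estimates were given by Ca\~nizares and Zacharopoulos \cite{CZ}. The parabolic problem was posed by Alberola, Aroua and Caro \cite{AAC}. They proved that, for $n\geq 2$, two coefficients with super-exponential decay and the same initial-to-final map coincide. To our knowledge, this is the best result available for \eqref{pb:IVP} with time-dependent $V$.

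Here we remove the decay, the boundedness and the restriction on the dimension.

\begin{main-theorem}\label{th:main}\sl
Let $n\geq1$ and let $(a,b)$ satisfy \eqref{cond:ab}. Let $V_1$ and $V_2$ belong to $L^a((0,T);L^b(\R^n)+L^\infty(\R^n))$, with initial-to-final maps $\cU_T^1$ and $\cU_T^2$. Then $\cU_T^1=\cU_T^2$ if and only if there is $c\in L^1(0,T)$ such that
\[
V_2(t,x)-V_1(t,x)=c(t)\ \text{ for a.e. }(t,x)\in\Sigma,\qquad \int_0^Tc(t)\,\dd t\in2\pi i\Z.
\]
In particular, if $\operatorname{ess\,inf}_{x\in\R^n}|V_1(t,x)-V_2(t,x)|=0$ for a.e.\ $t\in(0,T)$, then
\[
\cU_T^1=\cU_T^2\ \Rightarrow\ V_1=V_2.
\]
\end{main-theorem}

The last hypothesis holds when $V_1-V_2$ tends to zero as $|x|\to\infty$, however slowly, so the theorem contains \cite[Theorem~1]{AAC}. It also holds when the coefficients agree on $(0,T)\times A$ for a set $A$ of positive measure. The first assertion covers, for example, periodic media.

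Some limitation on the growth of $V$ is necessary. Let $y:(0,T)\to\R^n$ be smooth and compactly supported, and let $u=e^{t\Delta}f$ with $f\in L^2(\R^n)$ compactly supported. Then $e^{y'(t)\cdot x/2}u(t,x+y(t))$ solves \eqref{pb:IVP} with $V=y''(t)\cdot x/2-|y'(t)|^2/4$, and it agrees with $u$ for $t$ near $T$. Thus coefficients of linear growth can be invisible. We do not treat the endpoint $b=\max(1,n/2)$.

The proofs in \cite{CR1,CR2,AAC} test $V_1-V_2$ against products of exponentially-growing solutions, and the decay is needed to justify this. We instead compare the two evolutions at an intermediate time $\tau\in(0,T)$. The free equation serves as a toy model. For $k\in\Z$, put
\[
K_k(f)=\inf_{f=f_0+f_1}\Big(e^{-k\tau}\|f_0\|_{L^2}+e^{k(T-\tau)}\|\cU_Tf_1\|_{L^2}\Big).
\]
If $V=0$, one can minimize frequency by frequency. Up to constants depending on $\tau$ and $T$, this gives
\[
\sum_{k\in\Z}K_k(f)^2\simeq\int_{\R^n}\sum_{k\in\Z}\min\big(e^{-2k\tau},e^{2k(T-\tau)-2T|\xi|^2}\big)|\widehat f(\xi)|^2\,\dd\xi\simeq\|e^{\tau\Delta}f\|_{L^2}^2 .
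\]
The left-hand side involves only the data, while the right-hand side is a norm at time $\tau$.

We prove a version of this equivalence for every admissible $V$ and almost every $\tau$, with constants that depend on $V$ only through an upper bound for $t\mapsto\|V(t,\cdot)\|_{L^b+L^\infty}$. Hence, if $\cU_T^1=\cU_T^2$, the map $\Gamma_\tau:\cU_\tau^1f\mapsto\cU_\tau^2f$ is bounded on $L^2(\R^n)$, even though its definition involves solving a heat equation backwards. Replacing $V_j(t,x)$ by $V_j(t,x-2t\nu)$ changes neither the constants nor the equality of the data. This shows that $e^{-\nu\cdot x}\Gamma_\tau e^{\nu\cdot x}$ is bounded uniformly in $\nu\in\R^n$. By Liouville's theorem, $\Gamma_\tau$ is then a multiplication operator, and a short-time argument shows that the multiplier does not depend on $x$.

Several ingredients are classical. The quantity $K_k$ is a form of Peetre's $K$-functional, and the telescoping argument in Section~\ref{sec:interpolation} is modelled on the equivalence and duality theorems of real interpolation \cite[Chapter~3]{BL}. One-sided bounds at intermediate times, and convexified weights in time, belong to the theory of backward uniqueness; see Lees and Protter \cite{LP} and Agmon and Nirenberg \cite{AN}. Kenig, Ponce and Vega \cite{KPV} obtained Schr\"odinger estimates that are uniform over linear exponential weights by treating some frequencies forward in time and the others backward, and our correction terms use the same device. The use of the Appell transform to handle Gaussian weights is familiar from \cite{EKPV}. The Galilean change of variables is also used in \cite{AAC}, for a different purpose.

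Other inverse problems for parabolic coefficients mostly use measurements on the lateral boundary of a cylinder. Canuto and Kavian \cite{CaKa} treated time-independent coefficients in that setting. Time-dependent ones were considered by Choulli and Kian \cite{ChKi}, Feizmohammadi \cite{F} and Buisson \cite{Bu}, among others; a longer account is given in \cite{AAC}. Recently, Cristofol and Kawano \cite{CrKa} recovered a time-independent potential in a bounded domain from an observation at a single time, assuming it known in a subdomain. None of these works addresses the data considered here.

\subsection*{Contents}
Section~\ref{sec:interpolation} derives the equivalence of norms from the existence of certain solutions with a jump in time, which are constructed in Section~\ref{sec:jump}. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:bounds}, which is independent of the rest, contains the basic operator bounds. Section~\ref{sec:symmetries} justifies our use of the Galilean and Appell transforms. Appendix~\ref{app:direct} deals with the direct problem.

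\section{Initial-to-final equivalence of norms}\label{sec:interpolation}

Throughout the paper, we set
\[
\theta=\frac n{2b}\in[0,1),\qquad\frac1q=\frac\theta2,\qquad\frac1r=\frac12-\frac1{2b},
\]
so that $1/q'=1/a+1/q$ and $1/r'=1/b+1/r$. Let $B=L^2(\R^n)\cap L^r(\R^n)$, with the maximum of the two norms, and let $B'=L^2(\R^n)+L^{r'}(\R^n)$ be its dual. If $b=\infty$, then $\theta=0$, $q=\infty$ and $B=B'=L^2(\R^n)$. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, $\langle f,g\rangle=\int_{\R^n}fg$ for the bilinear pairing, and $u(t)=u(t,\cdot)$. The constants implicit in $\lesssim$ depend only on $n$, $b$ and $T$.

Coefficients are extended by zero to the time interval $I=[-1,T+1]$, whose length is $L=T+2$. A non-negative $m\in L^a(I)$ is a \emph{majorant} of $V$ if $\|V(t)\|_{L^b+L^\infty}\leq m(t)$ for a.e.\ $t$. H\"older's inequality then gives
\begin{equation}\label{in:holder}
\|V(t)\phi\|_{B'}\leq m(t)\|\phi\|_B.
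\end{equation}
For a compact interval $J\subset I$, let $X(J)=C(J;L^2(\R^n))\cap L^q(J;B)$. A \emph{solution} on $J$ is a function $u\in X(J)$ with $(\partial_t-\Delta-V)u=0$ in the sense of distributions. An \emph{adjoint solution} is a function $v\in X(J)$ with $(\partial_t+\Delta+V)v=0$. The reflection $t\mapsto T-t$ preserves $I$ and turns adjoint solutions into solutions for the reflected coefficient.

We use two facts from Appendix~\ref{app:direct}. First, there is a unique solution $t\mapsto\cU(t,s)f$ on $[s,T+1]$ with a given value $f\in L^2(\R^n)$ at time $s$; thus $\cU_t=\cU(t,0)$. Second, $\langle u(t),v(t)\rangle$ is constant whenever $u$ is a solution and $v$ is an adjoint solution.

For times $t_0<\tau<t_1$ in $I$ and $f\in L^2(\R^n)$, we now define
\[
K_k(f)=\inf\Big(e^{k(t_0-\tau)}\|f_0\|+e^{k(t_1-\tau)}\|\cU(t_1,t_0)f_1\|\Big),\qquad
[f]=\Big(\sum_{k\in\Z}K_k(f)^2\Big)^{1/2},
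\]
where the infimum runs over all decompositions $f=f_0+f_1$ in $L^2(\R^n)$. The quantity $[f]$ depends on $V$ only through $\cU(t_1,t_0)$.

\begin{proposition}\label{prop:equivalence}\sl
Let $m\in L^a(I)$ be non-negative. There is a measurable function $M=M(t_0,\tau,t_1)$, finite for a.e.\ triple $t_0<\tau<t_1$ in $I$, with the following property. Whenever $M<\infty$,
\[
[f]\leq M\|\cU(\tau,t_0)f\|\qquad\text{and}\qquad\|\cU(\tau,t_0)f\|\leq M[f]
\]
for every $V$ with majorant $m$ and every $f\in L^2(\R^n)$.
\end{proposition}

The proof uses special solutions. Let $\tau$ be an interior point of $I$. We call $w$ a \emph{solution with jump $h$ at $\tau$} if its restrictions to $[-1,\tau)$ and $(\tau,T+1]$ extend to solutions on the closures of these intervals, and $w(\tau+)-w(\tau-)=h$. The next result is proved in Section~\ref{sec:jump}.

\begin{proposition}\label{prop:jump}\sl
Let $m\in L^a(I)$ be non-negative. There is an integrable function $\Lambda:I\times I\to[0,\infty]$ with the following property. For every $V$ with majorant $m$, every interior point $\tau$ of $I$ and every $h\in L^2(\R^n)$, there are solutions $w_k$, $k\in\Z$, with jump $h$ at $\tau$, such that
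\begin{equation}\label{in:jump}
\sum_{k\in\Z}e^{2k(t-\tau)}\|w_k(t)\|^2\leq\Lambda(t,\tau)^2\|h\|^2
\end{equation}
for all $t\in I\setminus\{\tau\}$ with $\Lambda(t,\tau)<\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:equivalence}]
Apply Proposition~\ref{prop:jump} also to $m(T-\cdot)$, reflect in time, and enlarge $\Lambda$ accordingly. For every $g\in L^2(\R^n)$ we obtain functions $z_k$ that are adjoint solutions on each side of $\tau$ and satisfy
\begin{equation}\label{in:jump-adjoint}
z_k(\tau-)-z_k(\tau+)=g,\qquad\sum_{k\in\Z}e^{-2k(t-\tau)}\|z_k(t)\|^2\leq\Lambda(t,\tau)^2\|g\|^2.
\end{equation}
Set $M=(1+e^L)(\Lambda(t_0,\tau)+\Lambda(t_1,\tau))$, assume that $M<\infty$, and let $h=\cU(\tau,t_0)f$.

For the first inequality, take $w_k$ with jump $h$ as in Proposition~\ref{prop:jump}. Choose $f_0=-w_k(t_0)$ and $f_1=f+w_k(t_0)$. Then $\cU(\tau,t_0)f_1=h+w_k(\tau-)=w_k(\tau+)$, and so $\cU(t_1,t_0)f_1=w_k(t_1)$. It follows that
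\[
K_k(f)\leq e^{k(t_0-\tau)}\|w_k(t_0)\|+e^{k(t_1-\tau)}\|w_k(t_1)\|,
\]
and \eqref{in:jump} gives $[f]\leq M\|h\|$.

For the second inequality, fix $g\in L^2(\R^n)$. Since the pairing is constant on each side of $\tau$,
\[
\langle f,z_k(t_0)\rangle=\langle h,z_k(\tau-)\rangle=\langle h,g\rangle+\langle\cU(t_1,t_0)f,z_k(t_1)\rangle.
\]
By \eqref{in:jump-adjoint}, $z_k(t_0)\to0$ as $k\to+\infty$, and $z_k(t_1)\to0$ as $k\to-\infty$. Hence $\langle f,z_k(t_0)\rangle$ tends to $0$ in the first limit and to $\langle h,g\rangle$ in the second. With $v_k=z_k-z_{k+1}$, we get
\begin{equation}\label{id:telescope}
\langle h,g\rangle=\lim_{N\to\infty}\sum_{|k|\leq N}\langle f,v_k(t_0)\rangle.
\end{equation}
The jumps cancel in $v_k$, which is therefore an adjoint solution on all of $I$. Consequently, whenever $f=f_0+f_1$,
\[
\langle f,v_k(t_0)\rangle=\langle f_0,v_k(t_0)\rangle+\langle\cU(t_1,t_0)f_1,v_k(t_1)\rangle.
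\]
This implies $|\langle f,v_k(t_0)\rangle|\leq d_kK_k(f)$, where
\[
d_k=e^{-k(t_0-\tau)}\|v_k(t_0)\|+e^{-k(t_1-\tau)}\|v_k(t_1)\|.
\]
By \eqref{in:jump-adjoint}, the $\ell^2$-norm of $(d_k)$ is at most $M\|g\|$. Now \eqref{id:telescope} and the Cauchy--Schwarz inequality give $|\langle h,g\rangle|\leq M[f]\|g\|$, as required.
\end{proof}

\begin{corollary}\label{cor:comparison}\sl
Let $m\in L^a(I)$ be non-negative. There are a set $E\subset(0,T)$ of full measure and a function $C:E\to(0,\infty)$ such that, for all $V_1$ and $V_2$ with majorant $m$ and $\cU_T^1=\cU_T^2$,
\[
\|\cU_\tau^2f\|\leq C(\tau)\|\cU_\tau^1f\|\qquad\forall\tau\in E,\ f\in L^2(\R^n).
\]
\end{corollary}

\begin{proof}
By Fubini's theorem, we can fix $t_0\in(-1,0)$ and $t_1\in(T,T+1)$ so that $E=\{\tau\in(0,T):M(t_0,\tau,t_1)<\infty\}$ has full measure. This choice does not involve $V_1$ or $V_2$. Since
\[
\cU^j(t_1,t_0)=e^{(t_1-T)\Delta}\,\cU_T^j\,e^{|t_0|\Delta},
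\]
both coefficients define the same $[\,\cdot\,]$. Therefore
\[
\|\cU^2(\tau,t_0)g\|\leq M[g]\leq M^2\|\cU^1(\tau,t_0)g\|.
\]
This is the desired inequality for $f=e^{|t_0|\Delta}g$, and such $f$ are dense in $L^2(\R^n)$.
\end{proof}

We also obtain backward uniqueness in our class of coefficients.

\begin{corollary}\label{cor:dense}\sl
For $0\leq s\leq t\leq T$, the operator $\cU(t,s)$ is injective and has dense range.
\end{corollary}

\begin{proof}
We may assume that $s<t$. Let $u=\cU(\cdot,s)f$ and suppose that $u(t)=0$. If $s<t_0<\tau<t<t_1$, then $[u(t_0)]=0$, as one sees by choosing $f_0=0$. Proposition~\ref{prop:equivalence} gives $u(\tau)=0$ for a.e.\ such triple. In particular, this holds for values of $\tau$ arbitrarily close to $s$, so $f=0$.

If $g$ annihilates the range of $\cU(t,s)$, the adjoint solution with $v(t)=g$ has $v(s)=0$. Injectivity for the reflected coefficient gives $g=0$.
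\end{proof}

\section{Solutions with a jump}\label{sec:jump}

We prove Proposition~\ref{prop:jump} by writing
\[
w_k=w_k^\sharp+w_k^\flat,
\]
where $w_k^\sharp$ solves the free equation and carries the jump, while $w_k^\flat$ is continuous in time.

For $\mu\in\R$, let $P_\mu$ be the Fourier projection onto $\{|\xi|^2\leq\mu\}$, and set
\[
G_\mu(t)=
\begin{cases}
e^{t\Delta}(\Id-P_\mu)&\text{if }t>0,\\
-e^{t\Delta}P_\mu&\text{if }t<0.
\end{cases}
\]
Then $e^{\mu t}G_\mu(t)=\sigma(-\Delta)$ for a function $\sigma$ with $|\sigma(\lambda)|\leq e^{-|t||\lambda-\mu|}$. By Theorem~\ref{th:multiplier}, there is $C_0=C_0(n,b,T)$ such that
\begin{equation}\label{in:G}
\|e^{\mu t}G_\mu(t)\|_{B'\to B}\leq C_0|t|^{-\theta},\qquad\|e^{\mu t}G_\mu(t)\|_{B'\to L^2}\leq C_0|t|^{-\theta/2}
\end{equation}
for all $\mu\in\R$ and $0<|t|\leq L$.

\subsection{The leading term \texorpdfstring{$w_k^\sharp$}{wsharp}}
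We take
\[
w_k^\sharp(t)=G_k(t-\tau)h.
\]
On each side of $\tau$, this is the free evolution of a function in $L^2(\R^n)$, so $w_k^\sharp\in L^q(I;B)$ by Lemma~\ref{lem:free}. Its jump at $\tau$ is $h$.

Let $\rho=|t-\tau|$. We can write $e^{k(t-\tau)}G_k(t-\tau)=\sigma_1(-\Delta)\sigma_2(-\Delta)$, with $\sigma_2(\lambda)=e^{-\rho|\lambda-k|/2}$ and $|\sigma_1|\leq\sigma_2$. Theorem~\ref{th:multiplier}, applied to $\sigma_1$, and Plancherel's identity give
\[
\sum_{k\in\Z}e^{2k(t-\tau)}\|w_k^\sharp(t)\|_B^2\lesssim\rho^{-\theta}\int_{\R^n}\sum_{k\in\Z}e^{-\rho||\xi|^2-k|}\,|\widehat h(\xi)|^2\,\dd\xi\lesssim\rho^{-1-\theta}\|h\|^2.
\]
In other words,
\begin{equation}\label{in:sharp}
\Big(\sum_{k\in\Z}e^{2k(t-\tau)}\|w_k^\sharp(t)\|_B^2\Big)^{1/2}\lesssim\omega_\tau(t)\|h\|,\qquad\omega_\tau(t)=|t-\tau|^{-(1+\theta)/2}.
\end{equation}
The singularity of $\omega_\tau$ is integrable because $\theta<1$.

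\subsection{The correction term \texorpdfstring{$w_k^\flat$}{wflat}}
We need a right inverse of $\partial_t-\Delta$ whose composition with $V$ is small, uniformly in $k$. We obtain it by letting the frequency threshold move with time. For $\beta>0$, put
\begin{equation}\label{def:R}
R_\beta\phi(t)=\int_Ie^{-\beta(t-s)^2}|t-s|^{-\theta}m(s)\phi(s)\,\dd s.
\end{equation}
By Lemma~\ref{lem:small}, we can fix $\beta$, depending only on $n$, $b$, $T$ and $m$, so that
\begin{equation}\label{in:half}
C_0\|R_\beta\|_{L^q(I)\to L^q(I)}\leq\frac12.
\end{equation}
For $F\in L^{q'}(I;B')$, define
\[
S_kF(t)=\int_IG_{k-2\beta s}(t-s)F(s)\,\dd s.
\]
Equivalently,
\[
S_kF(t)=\int_{-1}^te^{(t-s)\Delta}F(s)\,\dd s-e^{(t+1)\Delta}\int_Ie^{-(s+1)\Delta}P_{k-2\beta s}F(s)\,\dd s.
\]
The symbols in the last integral are bounded by $C_{k,\beta,T}\,e^{-|\xi|^2}$, so that integral belongs to $L^2(\R^n)$ by Theorem~\ref{th:multiplier}. Lemma~\ref{lem:free} then shows that
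\begin{equation}\label{id:inverse}
S_kF\in X(I),\qquad(\partial_t-\Delta)S_kF=F.
\end{equation}

The weight adapted to $S_k$ is $\varphi_k(t)=k(t-\tau)-\beta t^2$, since
\[
\varphi_k(t)-\varphi_k(s)=(k-2\beta s)(t-s)-\beta(t-s)^2.
\]
Combine this identity with \eqref{in:G} and \eqref{in:holder}. For $w\in L^q(I;B)$ and every $t\in I$, we find that
\begin{align}
e^{\varphi_k(t)}\|S_k(Vw)(t)\|_B&\leq C_0R_\beta\big(e^{\varphi_k}\|w\|_B\big)(t),\label{in:SB}\\
e^{\varphi_k(t)}\|S_k(Vw)(t)\|&\leq C_0\int_I|t-s|^{-\theta/2}m(s)e^{\varphi_k(s)}\|w(s)\|_B\,\dd s.\label{in:S2}
\end{align}
The kernels on the right are non-negative and do not depend on $k$.

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Let $w_{k,0}=w_k^\sharp$ and $w_{k,l+1}=S_k(Vw_{k,l})$. By \eqref{in:SB} and \eqref{in:half}, the series $w_k=\sum_{l\geq0}w_{k,l}$ converges absolutely in $L^q(I;B)$ for each $k$. Its sum satisfies
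\[
w_k=w_k^\sharp+w_k^\flat,\qquad w_k^\flat=S_k(Vw_k).
\]
By \eqref{id:inverse}, $w_k$ is a solution with jump $h$ at $\tau$.

To estimate these solutions, set
\[
N_l(s)=\Big(\sum_{k\in\Z}e^{2\varphi_k(s)}\|w_{k,l}(s)\|_B^2\Big)^{1/2}.
\]
We let $R_\beta$ act on all non-negative measurable functions through \eqref{def:R}. Then \eqref{in:sharp} gives $N_0\lesssim\omega_\tau\|h\|$, while \eqref{in:SB} and Minkowski's inequality give $N_{l+1}\leq C_0R_\beta N_l$. Hence, for a.e.\ $s\in I$,
\begin{equation}\label{in:Omega}
\Big(\sum_{k\in\Z}e^{2\varphi_k(s)}\|w_k(s)\|_B^2\Big)^{1/2}\lesssim\Omega_\tau(s)\|h\|,\qquad\Omega_\tau=\sum_{l\geq0}(C_0R_\beta)^l\omega_\tau.
\end{equation}
Now use \eqref{in:sharp} for $w_k^\sharp$, and use \eqref{in:S2}, Minkowski's inequality and \eqref{in:Omega} for $w_k^\flat$. This proves \eqref{in:jump} with
\[
\Lambda(t,\tau)=C_1e^{\beta L^2}\Big(\omega_\tau(t)+\int_I|t-s|^{-\theta/2}m(s)\Omega_\tau(s)\,\dd s\Big),
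\]
where $C_1=C_1(n,b,T)$. This function is measurable, and it depends only on $n$, $b$, $T$ and $m$.

It remains to check that $\Lambda$ is integrable. The function $\overline\omega=\int_I\omega_\tau\,\dd\tau$ is bounded on $I$. By Tonelli's theorem and \eqref{in:half},
\[
\overline\Omega=\int_I\Omega_\tau\,\dd\tau=\sum_{l\geq0}(C_0R_\beta)^l\,\overline\omega\in L^q(I).
\]
Thus $m\overline\Omega\in L^{q'}(I)\subset L^1(I)$, and
\[
\int_{I\times I}\Lambda\lesssim e^{\beta L^2}\big(1+\|m\overline\Omega\|_{L^1(I)}\big)<\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

If $V_2-V_1=c(t)$, then $\cU_t^2=\exp(\int_0^tc)\,\cU_t^1$, so the condition in the theorem is sufficient. The last assertion of the theorem follows at once from the first.

For the necessity, assume that $\cU_T^1=\cU_T^2$. Let $m$ be a common majorant of $V_1$ and $V_2$, and take $E$ and $C(\tau)$ from Corollary~\ref{cor:comparison}. By Corollaries~\ref{cor:comparison} and~\ref{cor:dense}, for each $\tau\in E$ there is a unique bounded operator $\Gamma_\tau$ on $L^2(\R^n)$ such that
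\begin{equation}\label{def:Gamma}
\Gamma_\tau\,\cU_\tau^1=\cU_\tau^2.
\end{equation}
Its norm is at most $C(\tau)$. We identify this operator in two steps.

\begin{proposition}\label{prop:local}\sl
For every $\tau\in E$, the operator $\Gamma_\tau$ is multiplication by a function $\gamma_\tau$ with $\|\gamma_\tau\|_{L^\infty(\R^n)}\leq C(\tau)$.
\end{proposition}

\begin{proof}
For $\nu\in\R^n$, the coefficients $V_j(t,x-2t\nu)$ also have majorant $m$. Denote their evolutions by $\cU_t^{j,\nu}$. If $f$ and $e^{-\nu\cdot x}f$ belong to $L^2(\R^n)$, Lemma~\ref{lem:galilean} gives
\begin{equation}\label{id:boost}
e^{-\nu\cdot x}\,[\cU_t^jf](x)=e^{|\nu|^2t}\,[\cU_t^{j,\nu}(e^{-\nu\cdot x}f)](x+2t\nu).
\end{equation}
Taking $t=T$ and $f$ compactly supported, we find by density that $\cU_T^{1,\nu}=\cU_T^{2,\nu}$. Corollary~\ref{cor:comparison} thus applies to the new coefficients, with the same $E$ and the same $C(\tau)$. By \eqref{id:boost} with $t=\tau$,
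\begin{equation}\label{in:weighted}
\|e^{-\nu\cdot x}\,\cU_\tau^2f\|\leq C(\tau)\|e^{-\nu\cdot x}\,\cU_\tau^1f\|
\end{equation}
whenever $f$ and $e^{-\nu\cdot x}f$ belong to $L^2(\R^n)$.

Let $h\in L^2(\R^n)$ have compact support. Lemma~\ref{lem:appell} provides a single sequence $(f_l)$ such that, for every $\nu\in\R^n$, we have $e^{-\nu\cdot x}f_l\in L^2(\R^n)$ and $\|e^{-\nu\cdot x}(\cU_\tau^1f_l-h)\|\to0$. The case $\nu=0$ shows that $\cU_\tau^2f_l\to\Gamma_\tau h$ in $L^2(\R^n)$. From \eqref{in:weighted} and Fatou's lemma we obtain
\begin{equation}\label{in:Gamma}
\|e^{-\nu\cdot x}\,\Gamma_\tau h\|\leq C(\tau)\|e^{-\nu\cdot x}h\|\qquad\forall\nu\in\R^n.
\end{equation}

For compactly supported $h,g\in L^2(\R^n)$, the function
\[
\Phi(\zeta)=\langle\Gamma_\tau(e^{\zeta\cdot x}h),e^{-\zeta\cdot x}g\rangle,\qquad\zeta\in\C^n,
\]
is entire. Applying \eqref{in:Gamma} to $e^{\zeta\cdot x}h$ with $\nu=\operatorname{Re}\zeta$, we get $|\Phi(\zeta)|\leq C(\tau)\|h\|\|g\|$. By Liouville's theorem, $\Phi$ is constant. In particular, $\Gamma_\tau$ commutes with multiplication by $e^{i\xi\cdot x}$ for every $\xi\in\R^n$.

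A bounded operator on $L^2(\R^n)$ that commutes with translations is a Fourier multiplier, and its norm is the $L^\infty$-norm of its symbol \cite[Chapter~I, \S3]{SW}. Conjugating this statement by the Fourier transform completes the proof.
\end{proof}

\begin{proposition}\label{prop:scalar}\sl
For all but countably many $\tau\in E$, the function $\gamma_\tau$ is constant.
\end{proposition}

\begin{proof}
For $N\in\N$, let $E_N=\{s\in E:C(s)\leq N\}$. A subset of $\R$ has at most countably many points that are isolated from the left. It therefore suffices to consider $\tau\in E_N$ that is a limit of points $s\in E_N$ with $s<\tau$.

For such $s$, \eqref{def:Gamma} gives $\gamma_\tau\,\cU^1(\tau,s)\,\cU_s^1=\cU_\tau^2=\cU^2(\tau,s)\,\gamma_s\,\cU_s^1$. Since $\cU_s^1$ has dense range,
\begin{equation}\label{id:intertwine}
\gamma_\tau\,\cU^1(\tau,s)=\cU^2(\tau,s)\,\gamma_s.
\end{equation}
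Fix $y\in\R^n$ and a compactly supported $h\in L^2(\R^n)$. Apply \eqref{id:intertwine} to $e^{\nu\cdot x}h$, with $\nu=y/(2(\tau-s))$. By Lemma~\ref{lem:galilean},
\[
\gamma_\tau(\cdot-y)\,\cU^{1,\nu}(\tau,s)h=\cU^{2,\nu}(\tau,s)(\gamma_sh),
\]
where $\cU^{j,\nu}$ now corresponds to $V_j(t,x-2(t-s)\nu)$. These coefficients have majorant $m$, however large $\nu$ is. Hence estimate \eqref{in:short} of Lemma~\ref{lem:direct} yields
\[
\big\|\gamma_\tau(\cdot-y)\,e^{(\tau-s)\Delta}h-e^{(\tau-s)\Delta}(\gamma_sh)\big\|\leq2NC_m\|m\|_{L^a(s,\tau)}\|h\|.
\]
The second term on the left does not depend on $y$. Comparing with the case $y=0$, we get
\[
\big\|(\gamma_\tau(\cdot-y)-\gamma_\tau)\,e^{(\tau-s)\Delta}h\big\|\leq4NC_m\|m\|_{L^a(s,\tau)}\|h\|.
\]
Let $s\uparrow\tau$ within $E_N$. Since $a<\infty$, we obtain $(\gamma_\tau(\cdot-y)-\gamma_\tau)h=0$. As $h$ and $y$ are arbitrary, $\gamma_\tau$ is constant.
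\end{proof}

We have shown that $\cU_t^2=\gamma(t)\,\cU_t^1$ for a.e.\ $t\in(0,T)$, with $\gamma(t)\in\C$. For $f\in L^2(\R^n)$ and $\phi\in C_c^\infty(\R^n)$, the equation shows that $t\mapsto\langle\cU_t^jf,\phi\rangle$ is absolutely continuous on $[0,T]$. Given $t_*\in[0,T]$, Corollary~\ref{cor:dense} lets us choose $f$ and $\phi$ with $\langle\cU_{t_*}^1f,\phi\rangle\neq0$. Then
\[
\gamma(t)=\frac{\langle\cU_t^2f,\phi\rangle}{\langle\cU_t^1f,\phi\rangle}\qquad\text{for a.e.\ $t$ near $t_*$.}
\]
Thus $\gamma$ has an absolutely continuous representative on $[0,T]$, and by continuity $\cU_t^2=\gamma(t)\,\cU_t^1$ for every $t\in[0,T]$. None of the operators $\cU_t^j$ is zero. Therefore $\gamma$ never vanishes, and $\gamma(0)=\gamma(T)=1$.

Put $c=\gamma'/\gamma\in L^1(0,T)$. Then $\gamma(t)=\exp(\int_0^tc)$, so $\int_0^Tc\in2\pi i\Z$. Comparing the equations satisfied by $\cU_t^1f$ and $\cU_t^2f=\gamma(t)\,\cU_t^1f$, we find that
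\[
(V_2-V_1-c)\,\cU_t^1f=0\qquad\text{a.e.\ in }\Sigma.
\]
Let $f$ run over a countable dense subset of $L^2(\R^n)$. For each $t$, the functions $\cU_t^1f$ are dense in $L^2(\R^n)$ by Corollary~\ref{cor:dense}. For a.e.\ $t$, all of them vanish a.e.\ on $\{x:V_2(t,x)-V_1(t,x)\neq c(t)\}$, so this set has measure zero. This proves Theorem~\ref{th:main}.\qed

\section{Boundedness of the spectral multipliers and of \texorpdfstring{$R_\beta$}{Rbeta}}\label{sec:bounds}

We use two classical inequalities, neither of which is needed when $b=\infty$. The Stein--Tomas theorem (\cite{T}, \cite[Chapter~IX]{S}) states that
\[
\|\widehat f\|_{L^2(\mathbb S^{n-1})}\leq C_{n,p}\|f\|_{L^{p'}(\R^n)}\qquad\text{for }n\geq2,\quad p\geq p_n=\frac{2(n+1)}{n-1}.
\]
The Hardy--Littlewood--Sobolev inequality \cite[Chapter~VIII]{S} gives, for $0<\theta<1$ and $q=2/\theta$,
\begin{equation}\label{in:HLS}
\big\||\cdot|^{-\theta}*\phi\big\|_{L^q(\R)}\lesssim\|\phi\|_{L^{q'}(\R)}.
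\end{equation}
For $\theta=0$ and $q=\infty$, inequality \eqref{in:HLS} is trivial.

\begin{lemma}\label{lem:cluster}\sl
For every bounded interval $J\subset\R$,
\[
\|\one_J(-\Delta)f\|\lesssim|J|^{\theta/2}\|f\|_{L^{r'}(\R^n)}.
\]
\end{lemma}

\begin{proof}
Observe that $\theta=n(1/2-1/r)$. If $n=1$, the set $\{\xi:\xi^2\in J\}$ has measure at most $2|J|^{1/2}$, and the claim follows from the inequalities of H\"older and Hausdorff--Young.

If $n\geq2$ and $r\geq p_n$, we use polar coordinates and the rescaled Stein--Tomas inequality to get
\[
\|\one_J(-\Delta)f\|^2\lesssim\|f\|_{L^{r'}}^2\int_{\{\rho>0:\,\rho^2\in J\}}\rho^{n-1-2n/r}\,\dd\rho=\frac12\|f\|_{L^{r'}}^2\int_{J\cap(0,\infty)}\lambda^{\theta-1}\,\dd\lambda.
\]
The last integral is at most $|J|^\theta/\theta$, since $0<\theta<1$. This argument covers $r=p_n$, for which $\theta=n/(n+1)$. The range $2\leq r<p_n$ follows by interpolation with the trivial case $r=2$.
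\end{proof}

\begin{theorem}\label{th:multiplier}\sl
Let $\mu\in\R$ and $0<\rho\leq2L$. Let $\sigma$ be a Borel function with $|\sigma(\lambda)|\leq e^{-\rho|\lambda-\mu|}$ for $\lambda\geq0$. Then, uniformly in $\mu$,
\[
\|\sigma(-\Delta)\|_{B'\to L^2}+\|\sigma(-\Delta)\|_{L^2\to B}\lesssim\rho^{-\theta/2},\qquad\|\sigma(-\Delta)\|_{B'\to B}\lesssim\rho^{-\theta}.
\]
\end{theorem}

\begin{proof}
For $l\in\Z$, let $J_l=[\mu+l/\rho,\mu+(l+1)/\rho)$. We have $|\sigma|\leq e^{1-|l|}$ on $J_l\cap[0,\infty)$. Applying Lemma~\ref{lem:cluster} to each $J_l$ and summing, we get $\|\sigma(-\Delta)\|_{L^{r'}\to L^2}\lesssim\rho^{-\theta/2}$. Moreover, $\|\sigma(-\Delta)\|_{L^2\to L^2}\leq1\lesssim\rho^{-\theta/2}$. This proves the bound from $B'$ to $L^2$, and the bound from $L^2$ to $B$ follows by duality. For the last bound, write $\sigma$ as a product of two functions dominated by $e^{-\rho|\lambda-\mu|/2}$.
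\end{proof}

\begin{lemma}\label{lem:small}\sl
Let $m\in L^a(I)$ be non-negative. The norm on $L^q(I)$ of the operator $R_\beta$ in \eqref{def:R} tends to zero as $\beta\to\infty$.
\end{lemma}

\begin{proof}
Split $m=m\one_{\{m\leq N\}}+m\one_{\{m>N\}}$. Use Young's inequality for the first part, and \eqref{in:HLS} together with H\"older's inequality for the second. This gives
\[
\|R_\beta\|_{L^q(I)\to L^q(I)}\lesssim N\int_\R e^{-\beta t^2}|t|^{-\theta}\,\dd t+\|m\one_{\{m>N\}}\|_{L^a(I)}.
\]
The integral is a constant times $\beta^{-(1-\theta)/2}$. Let first $\beta$ and then $N$ tend to infinity.
\end{proof}

\section{Complements on the Galilean and Appell transforms}\label{sec:symmetries}

\begin{lemma}\label{lem:galilean}\sl
Fix $s\in[0,T)$ and $\nu\in\R^n$, and let $\cU^\nu$ denote the evolution for the coefficient $V^\nu(t,x)=V(t,x-2(t-s)\nu)$. If $g$ and $e^{\nu\cdot x}g$ belong to $L^2(\R^n)$, then for $t\in[s,T]$,
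\[
[\cU(t,s)(e^{\nu\cdot x}g)](x)=e^{|\nu|^2(t-s)+\nu\cdot x}\,[\cU^\nu(t,s)g](x+2(t-s)\nu).
\]
\end{lemma}

\begin{proof}
Write $\mathcal Aw(t,x)=e^{|\nu|^2(t-s)+\nu\cdot x}w(t,x+2(t-s)\nu)$. By Lemma~\ref{lem:direct}, we have $\cU(\cdot,s)(e^{\nu\cdot x}g)=\sum_lu_l$ and $\cU^\nu(\cdot,s)g=\sum_lw_l$, where
\[
u_0=e^{(t-s)\Delta}(e^{\nu\cdot x}g),\quad u_{l+1}=D(Vu_l),\qquad w_0=e^{(t-s)\Delta}g,\quad w_{l+1}=D(V^\nu w_l),
\]
and $D$ is the Duhamel operator \eqref{def:D}. Each term is an integral against the heat kernel $H(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$. These integrals converge absolutely almost everywhere, as one sees by applying Lemma~\ref{lem:free} to absolute values. The identity
\[
H(t,x)=e^{|\nu|^2t+\nu\cdot x}H(t,x+2t\nu)
\]
and a change of variables give $u_0=\mathcal Aw_0$. They also give $D\mathcal AF=\mathcal ADF$ whenever $F$ and $\mathcal AF$ lie in $L^{q'}((s,T);B')$. Since $V\mathcal Aw=\mathcal A(V^\nu w)$, induction shows that $u_l=\mathcal Aw_l$ for all $l$. Both series converge in $C([s,T];L^2(\R^n))$, and $\mathcal A$ is continuous on $C([s,T];L^2_{\rm loc}(\R^n))$. We can therefore sum over $l$.
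\end{proof}

\begin{lemma}\label{lem:appell}\sl
Let $\tau\in(0,T)$ and let $h\in L^2(\R^n)$ have compact support. There is a sequence $(f_l)$ such that, for every $\nu\in\R^n$,
\[
e^{-\nu\cdot x}f_l\in L^2(\R^n)\qquad\text{and}\qquad\lim_{l\to\infty}\|e^{-\nu\cdot x}(\cU_\tau f_l-h)\|=0.
\]
\end{lemma}

\begin{proof}
Let $\widetilde T=T/(1+T)$ and $\widetilde\tau=\tau/(1+\tau)$. Define $\widetilde V$ on $(0,\widetilde T)\times\R^n$ by
\[
\widetilde V\Big(\frac t{1+t},\frac x{1+t}\Big)=(1+t)^2V(t,x).
\]
Since $1\leq1+t\leq1+T$, this coefficient belongs to $L^a((0,\widetilde T);L^b(\R^n)+L^\infty(\R^n))$. Given a solution $\widetilde u$ on $[0,\widetilde T]$ for $\widetilde V$, consider its Appell transform
\[
u(t,x)=(1+t)^{-n/2}e^{-\frac{|x|^2}{4(1+t)}}\,\widetilde u\Big(\frac t{1+t},\frac x{1+t}\Big).
\]
This function belongs to $X([0,T])$, and the chain rule gives
\[
(\partial_t-\Delta)u=(1+t)^{-2-n/2}e^{-\frac{|x|^2}{4(1+t)}}\,[(\partial_t-\Delta)\widetilde u]\Big(\frac t{1+t},\frac x{1+t}\Big)=Vu.
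\]
By uniqueness, $u(t)=\cU_t(e^{-|x|^2/4}\widetilde u(0))$.

The function $\widetilde h(y)=(1+\tau)^{n/2}e^{(1+\tau)|y|^2/4}h((1+\tau)y)$ is in $L^2(\R^n)$. By Corollary~\ref{cor:dense}, applied to $\widetilde V$, there are solutions $\widetilde u_l$ with $\widetilde u_l(\widetilde\tau)\to\widetilde h$ in $L^2(\R^n)$. The functions $f_l=e^{-|x|^2/4}\widetilde u_l(0)$ then satisfy
\[
\lim_{l\to\infty}\Big\|e^{\frac{|x|^2}{4(1+\tau)}}(\cU_\tau f_l-h)\Big\|=0.
\]
The lemma follows, because each $e^{-\nu\cdot x}$ is bounded by a constant multiple of this Gaussian weight.
\end{proof}

\appendix

\section{The direct problem and integration by parts}\label{app:direct}

The results below are standard. We include proofs, which rely only on Section~\ref{sec:bounds}, because the dependence of the constants on $V$ matters to us. Let $J=[s,s']\subset I$ and
\begin{equation}\label{def:D}
DF(t)=\int_s^te^{(t-t')\Delta}F(t')\,\dd t',\qquad t\in J.
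\end{equation}

\begin{lemma}\label{lem:free}\sl
For $f\in L^2(\R^n)$ and $F\in L^{q'}(J;B')$, the function $u=e^{(t-s)\Delta}f+DF$ belongs to $X(J)$ and satisfies
\[
\|u\|_{X(J)}\lesssim\|f\|+\|F\|_{L^{q'}(J;B')}.
\]
It is the only element of $C(J;L^2(\R^n))$ with $(\partial_t-\Delta)u=F$ and $u(s)=f$.
\end{lemma}

\begin{proof}
Theorem~\ref{th:multiplier} with $\mu=0$ gives $\|e^{\rho\Delta}\|_{B'\to B}\lesssim\rho^{-\theta}$ for $0<\rho\leq2L$. Together with \eqref{in:HLS}, this bounds $DF$ in $L^q(J;B)$.

Suppose first that $F\in C(J;L^2(\R^n))$. Expanding the square and using $2t-t'-t''\geq|t'-t''|$, we find that
\[
\|DF(t)\|^2\lesssim\int_J\int_J|t'-t''|^{-\theta}\|F(t')\|_{B'}\|F(t'')\|_{B'}\,\dd t'\,\dd t''\lesssim\|F\|_{L^{q'}(J;B')}^2.
\]
Such $F$ are dense in $L^{q'}(J;B')$, so $D$ maps that space boundedly into $C(J;L^2(\R^n))$. The same computation bounds $\int_Je^{(t-s)\Delta}F(t)\,\dd t$ in $L^2(\R^n)$. By duality, $\|e^{(t-s)\Delta}f\|_{L^q(J;B)}\lesssim\|f\|$. The equation and the uniqueness follow by taking the Fourier transform in $x$.
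\end{proof}

\begin{lemma}\label{lem:direct}\sl
Let $V$ have majorant $m$. For every $f\in L^2(\R^n)$ there is a unique solution $u=\cU(\cdot,s)f$ on $J$ with $u(s)=f$. It is the sum in $X(J)$ of the series with terms $u_0=e^{(t-s)\Delta}f$ and $u_{l+1}=D(Vu_l)$. Moreover,
\begin{equation}\label{in:short}
\|\cU(t,s)f-e^{(t-s)\Delta}f\|\leq C_m\|m\|_{L^a(s,t)}\|f\|,
\end{equation}
where $C_m$ depends only on $n$, $b$, $T$ and $m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, the problem is equivalent to the equation $u=u_0+D(Vu)$ in $L^q(J;B)$. Since $e^{-\beta L\rho}\leq e^{-\beta\rho^2}$ for $0\leq\rho\leq L$, we have
\[
e^{-\beta Lt}\|D(Vu)(t)\|_B\lesssim R_\beta\big(\one_J\,e^{-\beta L(\cdot)}\|u\|_B\big)(t).
\]
By Lemma~\ref{lem:small}, there is $\beta=\beta(n,b,T,m)$ for which $u\mapsto D(Vu)$ has norm at most $1/2$ with respect to $\|e^{-\beta Lt}u\|_{L^q(J;B)}$. This gives existence, uniqueness, convergence of the series in $L^q(J;B)$, and the bound $\|u\|_{L^q(J;B)}\lesssim e^{\beta L^2}\|f\|$. Lemma~\ref{lem:free} then gives convergence in $X(J)$. On the interval $[s,t]$, it also gives
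\[
\|u(t)-u_0(t)\|\lesssim\|Vu\|_{L^{q'}((s,t);B')}\leq\|m\|_{L^a(s,t)}\|u\|_{L^q(J;B)},
\]
which proves \eqref{in:short}.
\end{proof}

\begin{lemma}\label{lem:parts}\sl
If $u$ is a solution and $v$ is an adjoint solution on $J$, then $\langle u(t),v(t)\rangle$ is constant on $J$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $u_\varepsilon=e^{\varepsilon\Delta}u$ and $v_\varepsilon=e^{\varepsilon\Delta}v$. These functions are continuous with values in $H^2(\R^n)$ and absolutely continuous with values in $L^2(\R^n)$. They satisfy
\[
\partial_tu_\varepsilon=\Delta u_\varepsilon+e^{\varepsilon\Delta}(Vu),\qquad\partial_tv_\varepsilon=-\Delta v_\varepsilon-e^{\varepsilon\Delta}(Vv).
\]
Hence
\[
\frac{\dd}{\dd t}\langle u_\varepsilon,v_\varepsilon\rangle=\langle Vu,e^{2\varepsilon\Delta}v\rangle-\langle Vv,e^{2\varepsilon\Delta}u\rangle.
\]
The heat semigroup is contractive and strongly continuous on $B$. The right-hand side is thus dominated by $2m\|u\|_B\|v\|_B\in L^1(J)$, and it tends to zero for a.e.\ $t$ as $\varepsilon\to0$. Integrating in $t$ and passing to the limit proves the lemma.
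\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
S.~Agmon and L.~Nirenberg.
Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space.
\emph{Comm. Pure Appl. Math.}, 20:207--229, 1967.

\bibitem{AAC}
E.~Alberola, N.~Aroua, and P.~Caro.
The initial-to-final inverse problem for the heat operator.
Preprint, arXiv:2608.17645, 2026.

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om.
\emph{Interpolation Spaces. An Introduction}.
Springer, 1976.

\bibitem{Bu}
L.~Buisson.
Recovery of coefficients for a convection-diffusion equation from partial data.
Preprint, arXiv:2607.13778, 2026.

\bibitem{CCPZ1}
M.~Ca\~nizares, P.~Caro, I.~Parissis, and T.~Zacharopoulos.
The initial-to-final-state inverse problem with time-independent potentials.
\emph{Inverse Probl.}, 41(11):115001, 2025.

\bibitem{CCPZ2}
M.~Ca\~nizares, P.~Caro, I.~Parissis, and T.~Zacharopoulos.
The initial-to-final-state inverse problem with critically-singular potentials.
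Preprint, arXiv:2602.12122, 2026.

\bibitem{CZ}
M.~Ca\~nizares and T.~Zacharopoulos.
Stability estimates for the initial-to-final-state inverse problem.
Preprint, arXiv:2609.00257, 2026.

\bibitem{CaKa}
B.~Canuto and O.~Kavian.
Determining coefficients in a class of heat equations via boundary measurements.
\emph{SIAM J. Math. Anal.}, 32(5):963--986, 2001.

\bibitem{CR1}
P.~Caro and A.~Ruiz.
An inverse problem for data-driven prediction in quantum mechanics.
\emph{J. Math. Phys.}, 65(1):011505, 2024.

\bibitem{CR2}
P.~Caro and A.~Ruiz.
The initial-to-final-state inverse problem with unbounded potentials and Strichartz estimates.
Preprint, arXiv:2512.04796, 2025.

\bibitem{ChKi}
M.~Choulli and Y.~Kian.
Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the determination of a nonlinear term.
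\emph{J. Math. Pures Appl. (9)}, 114:235--261, 2018.

\bibitem{CrKa}
M.~Cristofol and A.~Kawano.
Inverse problems for the diffusion equation with one time observation.
Preprint, arXiv:2609.18814, 2026.

\bibitem{EKPV}
L.~Escauriaza, C.~E. Kenig, G.~Ponce, and L.~Vega.
Hardy's uncertainty principle, convexity and Schr\"odinger evolutions.
\emph{J. Eur. Math. Soc.}, 10(4):883--907, 2008.

\bibitem{F}
A.~Feizmohammadi.
An inverse boundary value problem for isotropic nonautonomous heat flows.
\emph{Math. Ann.}, 388(2):1569--1607, 2024.

\bibitem{KPV}
C.~E. Kenig, G.~Ponce, and L.~Vega.
On unique continuation for nonlinear Schr\"odinger equations.
\emph{Comm. Pure Appl. Math.}, 56(9):1247--1262, 2003.

\bibitem{LP}
M.~Lees and M.~H. Protter.
Unique continuation for parabolic differential equations and inequalities.
\emph{Duke Math. J.}, 28:369--382, 1961.

\bibitem{S}
E.~M. Stein.
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}.
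Princeton University Press, 1993.

\bibitem{SW}
E.~M. Stein and G.~Weiss.
\emph{Introduction to Fourier Analysis on Euclidean Spaces}.
Princeton University Press, 1971.

\bibitem{T}
P.~A. Tomas.
A restriction theorem for the Fourier transform.
\emph{Bull. Amer. Math. Soc.}, 81:477--478, 1975.

\end{thebibliography}

\end{document}
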